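\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mBY}{\mathfrak m_{BY}}
\newcommand{\Ric}{\operatorname{Ric}}
\def\p{\partial}
\def\e{\epsilon}

\begin{document}

\title[Brown-York mass with sign-changing mean curvature]{Positivity of Brown-York mass with sign-changing mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brown-York mass is nonnegative when the boundary has quasi-positive Gaussian curvature $K$ and mean curvature $H\ge-2\sqrt K$, and we classify the cases of equality. The boundary may be disconnected, and in this generality the constant $2$ is optimal. When $K>0$ and the negative part of $H$ has small integral, the critical constant is exactly $4$.
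\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Omega^n,g)$ is a compact, connected, orientable manifold with smooth boundary. We write $\gamma$ for the induced metric on $\p\Omega$ and $H$ for the mean curvature with respect to the outward normal. If $n=3$, then $K$ is the Gaussian curvature of $\gamma$. A function is \emph{quasi-positive} if it is nonnegative and not identically zero, and $f_-=\max\{-f,0\}$. We study the following question: \emph{if $g$ has nonnegative scalar curvature, how negative may $H$ be before the Brown-York mass \cite{BY} loses its sign?} The definition of this mass, $\mBY(\Sigma;\Omega,g)$, is recalled in \eqref{e-BY}.

Shi and Tam \cite{ST02} proved that the mass is nonnegative if $K>0$ and $H>0$. They later weakened both inequalities \cite{ST04,ST19}, arriving at the following result.

\begin{thm}[\cite{ST19}]\label{t-ST}
Suppose that $(\Omega^3,g)$ has nonnegative scalar curvature, that $H\ge0$ on $\p\Omega$, and that $K$ is quasi-positive on a component $\Sigma$ of $\p\Omega$. Then $\mBY(\Sigma;\Omega,g)\ge0$. If equality holds, then $\p\Omega=\Sigma$ and $(\Omega,g)$ is a domain in $\R^3$.
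\end{thm}

They asked in \cite{ST19} what happens if $H$ is negative somewhere. Some lower bound on $H$ is now known to be necessary. Following examples of B\"ar \cite{Bar2}, Z.~Wang \cite{Wang} showed that every boundary metric is induced by scalar flat metrics with $\int H\to+\infty$. In dimension three these have $\min H\to-\infty$. In the other direction, B\"ar \cite{Bar1} and Frenck, Hanke and Hirsch \cite{FHH} bounded $\int H$ from above, on spin manifolds, in terms of $\gamma$ and lower bounds for $H$ and the scalar curvature. Their bounds do not give the sign of the mass. We show that the sharp inequality holds down to an explicit negative threshold.

\begin{thm}\label{t-main}
Let $n=3$ and let $\Sigma$ be a component of $\p\Omega$. Suppose that:
\begin{enumerate}
\item[(a)] on $\Sigma$, $K$ is quasi-positive and $H\ge-2\sqrt K$;
\item[(b)] every other component $S$ of $\p\Omega$ either has $H\ge0$, or is a sphere with $\int_SH_-^2\,d\sigma\le16\pi$;
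\item[(c)] the scalar curvature of $g$ is nonnegative.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(i)] \underline{Positivity}: $\mBY(\Sigma;\Omega,g)\ge0$.
\item[(ii)] \underline{Rigidity}: $\mBY(\Sigma;\Omega,g)=0$ if and only if $(\Omega,g)$ is isometric to a convex body in $\R^3$, bounded by $\Sigma$, from whose interior finitely many (possibly no) disjoint round balls have been removed.
\end{enumerate}
\end{thm}

By the Gauss-Bonnet theorem, (a) and (b) hold if every boundary component has quasi-positive $K$ and $H\ge-2\sqrt K$. On $\Sigma$ itself one can go up to twice as far, provided that $H_-$ is small on average.

\begin{thm}\label{t-four}
Let $(\Sigma,\gamma)$ be a sphere with $K>0$ and let $c<4$. There is $\delta>0$, depending only on $(\Sigma,\gamma)$ and $c$, such that Theorem \ref{t-main} remains true with {\rm(a)} replaced by
$$
H\ge-c\sqrt K\ \text{ on }\Sigma,\qquad \int_\Sigma H_-\,d\sigma\le\delta .
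$$
\end{thm}

The constants in both theorems cannot be increased, and the lower bound for $H$ has to degenerate when $K$ does.

\begin{thm}\label{t-sharp}
There are scalar flat manifolds $(\Omega^3,g)$ with $\mBY(\Sigma;\Omega,g)<0$ of each of the following kinds.
\begin{enumerate}
\item[(i)] For any $c>2$: $\p\Omega$ consists of two round spheres, $H>0$ on $\Sigma$, and $H\ge-c\sqrt K$ on $\p\Omega$.
\item[(ii)] For any sphere $(\Sigma,\gamma)$ with $K>0$, any $c>4$ and any $\delta>0$: $\Omega$ is a ball bounded by $(\Sigma,\gamma)$, $H\ge-c\sqrt K$, and $\int_\Sigma H_-\,d\sigma\le\delta$.
\item[(iii)] For any smooth closed convex surface $(\Sigma,\gamma)$ in $\R^3$ on which $K$ has a zero, and any $\eta>0$: $\Omega$ is a ball bounded by $(\Sigma,\gamma)$, and $H\ge-\eta$.
\end{enumerate}
\end{thm}

Thus, for a smooth convex surface, the condition $H\ge0$ can be relaxed to $H\ge-\eta$ for some constant $\eta>0$ if and only if $K>0$.

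Our method works in higher dimensions. Where the scalar curvature $R_\gamma$ of $\gamma$ is nonnegative, put
\begin{equation}\label{e-k}
k=\Big(\frac{n-1}{n-2}R_\gamma\Big)^{1/2}.
\end{equation}
Then $k=2\sqrt K$ if $n=3$, and $k=n-1$ on the unit sphere.

\begin{thm}\label{t-high}
Let $n\ge3$, and assume that $n\le7$ or that $\Omega$ is spin. Suppose that $g$ has nonnegative scalar curvature, and that a component $\Sigma$ of $\p\Omega$ is isometric to a strictly convex hypersurface in $\R^n$ with mean curvature $H_0$. Suppose that every other component either has $H\ge0$, or has $R_\gamma>0$ and $H\ge-k$. If $H\ge-k$ on $\Sigma$, then
$$
\int_\Sigma H\,d\sigma\le\int_\Sigma H_0\,d\sigma .
$$
The same is true if $H\ge-\theta k$ on $\Sigma$ with $\theta<2$, and $\int_\Sigma H_-\,d\sigma\le\delta(\Sigma,\gamma,\theta)$ for a suitable positive constant. If $\p\Omega=\Sigma$ and equality holds, then $(\Omega,g)$ is a domain in $\R^n$.
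\end{thm}

Let us describe the proofs. The argument of \cite{ST02} uses Bartnik's quasi-spherical metrics \cite{Bartnik}, which require $H>0$. We therefore want to make $H$ positive, keeping $\gamma$ fixed and losing arbitrarily little of $\int H$. To have room for this, we replace the condition on the scalar curvature by the positivity of Escobar's conformally invariant quadratic form \cite{Escobar}. Attaching a collar $u^2dt^2+\gamma$ shows that this weaker condition is preserved by the evolution
$$
\p_th=-\Delta u+u\big(K-\tfrac14h^2\big)\qquad(n=3)
$$
of the prescribed mean curvature $h$, for \emph{every} positive $u$ and whatever the sign of $h$. The integral of $h$ increases if $u$ is concentrated where $|h|\le2\sqrt K$. We obtain $u$ from a penalized obstacle problem which raises the minimum of $h/\sqrt K$ at constant speed. This $u$ is nondecreasing in $t$, so an early loss can be recovered later. The constant $4$ comes from $\int_{-4}^2(1-s^2/4)\,ds=0$.

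Several ingredients have precedents. Collars with a freely chosen lapse were used by Mantoulidis and Schoen \cite{MS}. W.~Wang and Wei \cite{WW} use quasi-spherical collars to make a nonnegative mean curvature uniformly positive, controlling its integral up to a constant factor. Our obstacle problem is a smooth version of partial balayage \cite{GS}. Conditions like (b) occur in the positive mass theorems with inner boundary of Herzlich \cite{Herzlich} and Miao \cite{Miao2}. The examples in Theorem \ref{t-sharp} (ii), (iii) are small dents. They exploit the cubic term found by Z.~Wang \cite{Wang} at a flat boundary, which here competes with a quadratic term due to the curvature of $\Sigma$.

One question is left open. If $\p\Omega$ is connected and no smallness of $H_-$ is assumed, our results place the best constant $c$ in the condition $H\ge-c\sqrt K$ in the interval $[2,4]$, but they do not determine it.

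Section \ref{s-pos} contains the proofs of the inequalities, Section \ref{s-rig} treats the cases of equality, and Section \ref{s-sharp} gives the examples.

\section{Positivity}\label{s-pos}

We begin with the definition of the mass. A closed orientable surface $(\Sigma,\gamma)$ with quasi-positive $K$ is a sphere, and it has a $C^{1,1}$ isometric embedding onto a convex surface in $\R^3$ \cite{GL,HZ}. Let $H_0$ be the mean curvature of the image. The integral of $H_0$ is $4\pi$ times the mean width, and it does not depend on the embedding; see \cite{ST04}. One sets
\begin{equation}\label{e-BY}
\mBY(\Sigma;\Omega,g)=\frac1{8\pi}\int_\Sigma(H_0-H)\,d\sigma .
\end{equation}
If metrics $\gamma_j$ of positive curvature converge smoothly to $\gamma$, then by the estimates of \cite{GL,HZ} their embeddings subconverge in $C^1$ to such an embedding of $\gamma$. Since the mean width is continuous,
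\begin{equation}\label{e-cont}
\int_\Sigma H_0(\gamma_j)\,d\sigma_{\gamma_j}\to\int_\Sigma H_0(\gamma)\,d\sigma_\gamma .
\end{equation}

In this section $n\ge3$, and either $n\le7$ or $\Omega$ is spin. Volume elements are usually omitted. We quote two results.

\begin{itemize}
\item \emph{The positive mass theorem} \cite{SY,Schoen,Witten}. On a complete, scalar flat, asymptotically flat manifold with finitely many ends, which is spin or has dimension at most $7$, each end has nonnegative ADM mass.
\item \emph{The Shi-Tam extension} \cite[Theorem 2.1 and Lemma 4.2]{ST02}. Let $(\Sigma,\gamma)$ be a closed strictly convex hypersurface in $\R^n$ and let $h>0$ be a smooth function on it. The exterior $N$ of $\Sigma$ carries a scalar flat, asymptotically flat metric which induces $\gamma$, and for which $\Sigma$ has mean curvature $h$ with respect to the normal pointing into $N$. Its mass $m$ satisfies $C_nm\le\int_\Sigma(H_0-h)$, where $C_n>0$.
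\end{itemize}

Let $a=4(n-1)/(n-2)$, so that \eqref{e-k} reads $R_\gamma=4k^2/a$. For any metric $g$ on $\Omega$ and any $h\in C^\infty(\p\Omega)$, define
$$
Q_{g,h}(v)=\int_\Omega\big(a|\nabla v|^2+R_gv^2\big)+2\int_{\p\Omega}(H_g-h)v^2 .
$$
We call $Q_{g,h}$ \emph{positive} if $Q_{g,h}(v)>0$ for all smooth $v>0$. The first eigenfunction of $Q_{g,h}$ is positive, so this is equivalent to $Q_{g,h}(v)\ge\mu\|v\|_{H^1(\Omega)}^2$ for all $v$ and some $\mu>0$. A pair $(\gamma,h)$ on $\p\Omega$ is \emph{admissible} if $Q_{g,h}$ is positive for some metric $g$ on $\Omega$ inducing $\gamma$. No sign is required of $R_g$.

\begin{rem}\label{r-adm}
Admissible pairs have the following elementary properties.
\begin{enumerate}
\item If $R_g\ge0$, $h\le H_g$, and one of these inequalities is strict somewhere, then $(\gamma,h)$ is admissible.
\item Admissibility is preserved if $h$ is decreased, and if $(\gamma,h)$ is perturbed slightly in $C^2\times C^0$.
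\item If $(\gamma,h)$ is admissible, then so is $(e^{2\varphi}\gamma,e^{-\varphi}h)$ for every $\varphi\in C^\infty(\p\Omega)$. Indeed, after extending $\varphi$ to $\Omega$, the conformal transformation laws give
$Q_{e^{2\varphi}g,\,e^{-\varphi}h}(v)=Q_{g,h}(e^{(n-2)\varphi/2}v)$.
\end{enumerate}
\end{rem}

The first lemma takes the place of the smoothing of corners in \cite{Miao1}.

\begin{lem}\label{l-germ}
Let $(\gamma,h)$ be admissible, and let $\gamma'_r$ be a smooth family of metrics on $\p\Omega$ with $\gamma'_0=\gamma$. Then there is a metric $g$ on $\Omega$ such that $Q_{g,h}$ is positive and $g=dr^2+\gamma'_r$ near $\p\Omega=\{r=0\}$.
\end{lem}

\begin{proof}
Start with a metric $g$ inducing $\gamma$ for which $Q_{g,h}$ is positive. Near $\p\Omega$ write $g=dr^2+\gamma_r$, where $r$ is the distance to $\p\Omega$. Let $A$ and $H$ be the second fundamental form and the mean curvature of the level sets of $r$ with respect to $-\p_r$. Then $R_g=R_{\gamma_r}+2\p_rH-H^2-|A|^2$ and $\p_r(d\sigma)=-H\,d\sigma$. Integration by parts on $U_\tau=\{r<\tau\}$ gives
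\begin{equation}\label{e-parts}
\begin{split}
\int_{U_\tau}R_gv^2+2\int_{\p\Omega}Hv^2
={}&2\int_{\{r=\tau\}}Hv^2\\
&+\int_{U_\tau}\big((R_{\gamma_r}+H^2-|A|^2)v^2-4Hv\,\p_rv\big).
\end{split}
\end{equation}
Let $\chi$ be a cutoff function which is $1$ near $0$ and vanishes on $[\frac12,\infty)$, and put $g_\tau=g+\chi(r/\tau)(\gamma'_r-\gamma_r)$. Since $\gamma'_r-\gamma_r$ and its tangential derivatives are $O(r)$, the level sets of $r$ have intrinsic and extrinsic curvature bounded independently of $\tau$ in the metric $g_\tau$. Apply \eqref{e-parts} to both $g$ and $g_\tau$. The terms on $\{r=\tau\}$ agree, and $|g_\tau-g|\le C\tau$. Hence
$$
|Q_{g_\tau,h}(v)-Q_{g,h}(v)|\le C\int_{U_\tau}\big(\tau|\nabla v|^2+|v||\nabla v|+v^2\big)\le C\tau^{1/2}\|v\|^2_{H^1(\Omega)},
$$
because $\int_{U_\tau}v^2\le C\tau\|v\|_{H^1(\Omega)}^2$ by the trace inequality. So $g_\tau$ has the required properties when $\tau$ is small.
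\end{proof}

In particular, suppose that another Riemannian manifold is attached to $\Omega$ by an isometry along a component of $(\p\Omega,\gamma)$. Then we may assume that the resulting metric is smooth: write the attached metric as $dr^2+\gamma'_r$ for $r\le0$, extend $\gamma'_r$ smoothly to $r>0$, and apply the lemma.

\begin{lem}\label{l-ST}
Let $(\gamma,h)$ be admissible with $h\ge0$. Suppose that a component $(\Sigma,\gamma)$ is isometric to a strictly convex hypersurface in $\R^n$, and that $h>0$ on $\Sigma$. Then $\int_\Sigma h\le\int_\Sigma H_0$.
\end{lem}

\begin{proof}
Let $N$ be the Shi-Tam extension of $(\Sigma,\gamma,h)$ and let $m$ be its mass. By Lemma \ref{l-germ} we can choose $g$, with $Q_{g,h}$ positive, which joins $N$ smoothly along $\Sigma$ and is a product near $\p\Omega\setminus\Sigma$. Then $H_g=h$ on $\Sigma$ and $H_g=0\le h$ on the other components. Therefore
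\begin{equation}\label{e-coercive}
\int_\Omega\big(a|\nabla v|^2+R_gv^2\big)\ge Q_{g,h}(v)\ge\mu\|v\|_{H^1(\Omega)}^2 .
\end{equation}
Let $(M,g)$ be $\Omega\cup N$ if $\p\Omega=\Sigma$, and the double of $\Omega\cup N$ otherwise. It is smooth and asymptotically flat, and it is spin if $\Omega$ is.

Let $\mathcal D$ be the completion of $C_c^\infty(M)$ in the Dirichlet norm. Since $N$ is scalar flat, \eqref{e-coercive} shows that $\int_M(a|\nabla v|^2+R_gv^2)$ has a unique minimizer $v$ in $1+\mathcal D$, and that the minimum is positive. As $|v|$ is also a minimizer, $v\ge0$. We have $-a\Delta v+R_gv=0$, so $v>0$ by the strong maximum principle. In each end $v$ is harmonic, and $v=1+\alpha|x|^{2-n}+o(|x|^{2-n})$. If there are two ends, $\alpha$ is the same for both by symmetry. From
$$
0<\int_M\big(a|\nabla v|^2+R_gv^2\big)=a\lim_{r\to\infty}\int_{\{|x|=r\}}v\,\p_\nu v
$$
we get $\alpha<0$. The metric $v^{4/(n-2)}g$ is scalar flat, and each of its ends has mass $m+2\alpha$. The positive mass theorem gives $m>0$, and the lemma follows.
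\end{proof}

The next lemma is the basic tool for changing $h$. In the rest of this section, $\Delta$ is the Laplacian of $\gamma$.

\begin{lem}\label{l-collar}
Let $(\gamma,h)$ be admissible and let $S$ be a component of $\p\Omega$ with $R_\gamma>0$. Let $u>0$ and $h_t$ be smooth functions on $S\times[t_0,t_1]$ such that $h_{t_0}=h$ and
\begin{equation}\label{e-flow}
\p_th_t\le-\Delta u+\frac2a\,u\,(k^2-h_t^2).
\end{equation}
Then the pair remains admissible when $h$ is replaced by $h_{t_1}$ on $S$.
\end{lem}

\begin{proof}
Give $Z=S\times[t_0,t_1]$ the metric $u^2dt^2+\gamma$. Its slices are totally geodesic, and its scalar curvature is $R_\gamma-2\Delta u/u$. Attach $Z$ to $\Omega$ along $S\times\{t_0\}$. By Lemma \ref{l-germ}, choose $g$ so that $Q_{g,h}$ is positive and the metric $g'$ on $\Omega\cup Z\cong\Omega$ is smooth. Let $h'$ be the new boundary function. With integrals over $Z$ taken with respect to $d\sigma\,dt$, we have
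\begin{align*}
Q_{g',h'}(v)-Q_{g,h}(v|_\Omega)
={}&\int_Z\Big(\frac au(\p_tv)^2+au|\nabla^\gamma v|^2+(uR_\gamma-2\Delta u)v^2\Big)\\
&-2\int_Z\p_t(h_tv^2).
\end{align*}
Now $\frac au(\p_tv)^2-4h_tv\,\p_tv\ge-\frac4auh_t^2v^2$ and $R_\gamma=\frac4ak^2$. So the right side is at least
$$
2\int_Z\Big(-\Delta u+\frac2au(k^2-h_t^2)-\p_th_t\Big)v^2\ge0 .
$$
Hence $Q_{g',h'}(v)>0$ for all $v>0$.
\end{proof}

We first use it to dispose of the components other than $\Sigma$.

\begin{lem}\label{l-other}
Let $(\gamma,h)$ be admissible and let $S$ be a component of $\p\Omega$. Suppose either that $R_\gamma>0$ and $h\ge-k$ on $S$, or that $n=3$, $S$ is a sphere and $\int_Sh_-^2\le16\pi$. Then, changing $(\gamma,h)$ only on $S$, one can obtain an admissible pair with $h=0$ on $S$.
\end{lem}

\begin{proof}
By Remark \ref{r-adm}(2), we may add a small positive constant to $h$ on $S$, and then decrease $h$ to a smooth function uniformly close to $\min\{h,0\}$. After this, $|h|<k$ in the first case, and $\int_Sh^2<16\pi$ in the second.

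In the second case the constant $\lambda=|S|^{-1}(4\pi-\frac14\int_Sh^2)$ is positive, and we can solve $\Delta\varphi=K-\frac14h^2-\lambda$ on $S$. The Gaussian curvature of $e^{2\varphi}\gamma$ is $e^{-2\varphi}(\frac14h^2+\lambda)>\frac14(e^{-\varphi}h)^2$. By Remark \ref{r-adm}(3), we may therefore assume in both cases that $R_\gamma>0$ and $|h|<k$ on $S$.

Now $h_t=(1-t)h$, $0\le t\le1$, satisfies \eqref{e-flow} if $u$ is a large constant.
\end{proof}

On $\Sigma$ we must also keep track of the integral of $h$. This rests on the following fact about a Riccati equation.

\begin{lem}\label{l-ode}
For each $\theta\in[1,2)$ there is $b_\theta>0$, with $b_1=\infty$, for which the following holds. Let $b$ be a continuous, positive, nondecreasing function on $[-\theta,1]$ with $b(-\frac12)\le b_\theta$. Then the solution of
\begin{equation}\label{e-ode}
y'=1+b\,(1-y^2),\qquad y(-\theta)=-\theta,
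\end{equation}
exists on $[-\theta,1]$ and satisfies $|y|\le4$ and $y(1)\ge1$.
\end{lem}

\begin{proof}
We have $y'\ge1$ when $|y|\le1$, and $y'\le1$ when $y\ge1$. So $y\le4$, and the levels $\pm1$ can only be crossed upwards. This settles the case $\theta=1$.

Let $1<\theta<2$. For $0\le\lambda\le\frac1{12}$ put
$$
I(\lambda)=\int_{-\theta}^1\frac{ds}{1+\lambda(1-s^2)} .
$$
Then $I(0)=1+\theta$ and $I'(0)=-\frac13(1+\theta)^2(2-\theta)<0$. Choose $b_\theta\in(0,\frac1{12}]$ so that $I\le1+\theta$ on $[0,b_\theta]$.

While $t\le-\frac12$ and $-2\le y\le-1$, we have $y'\ge1-3b_\theta\ge\frac34$. Hence $y$ increases to $-1$ at some time $t_*\le-\theta+\frac43(\theta-1)<-\frac12$. It follows that $y$ exists on $[-\theta,1]$ and $|y|\le4$. Let $\lambda=b(t_*)\le b_\theta$, and suppose that $y(1)<1$. For $t\le t_*$ we have $b\le\lambda$ and $1-y^2\le0$. For $t\ge t_*$ we have $b\ge\lambda$ and $1-y^2\ge0$. Thus $y'\ge1+\lambda(1-y^2)>0$ throughout, and
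$$
1+\theta\le\int_{-\theta}^{y(1)}\frac{ds}{1+\lambda(1-s^2)}<I(\lambda)\le1+\theta,
$$
which is impossible.
\end{proof}

\begin{lem}\label{l-sweep}
Let $(\Sigma,\gamma)$ be a component of $\p\Omega$ with $R_\gamma>0$, and let $1\le\theta<2$. There is $\delta>0$, depending only on $(\Sigma,\gamma)$ and $\theta$, with $\delta=\infty$ if $\theta=1$, for which the following holds. Suppose that $(\gamma,h)$ is admissible and
$$
h\ge-\theta k\ \text{ on }\Sigma,\qquad\int_\Sigma h_-\le\delta,\qquad\int_\Sigma h>\int_\Sigma k .
$$
Then for every $\eta>0$ there is an admissible pair $(\gamma,h')$ such that $h'=h$ off $\Sigma$, $h'>0$ on $\Sigma$, and $\int_\Sigma h'\ge\int_\Sigma h-\eta$.
\end{lem}

\begin{proof}
{\bf Step 1}: \emph{The choice of $u$.} Let $\rho=h/k+\theta$, which is quasi-positive on $\Sigma$. Fix $t_1>1$ such that the average $\lambda$ of $h-t_1k$ over $\Sigma$ is positive. For $0<\e<1$ and $t\in[-\theta,t_1]$, consider the equation
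\begin{equation}\label{e-obstacle}
h-\Delta W=k\big(t+\rho\,e^{-W/\e}\big)\quad\text{on }\Sigma .
\end{equation}
A supersolution is a function satisfying \eqref{e-obstacle} with $\ge$ in place of $=$, and a subsolution is defined with $\le$. Since $\rho$ is quasi-positive, the maximum principle shows that every subsolution lies below every supersolution.

The function $0$ is a subsolution, and it is a solution when $t=-\theta$. Solve $h-\Delta\Psi=t_1k+\lambda$, and add a constant so that $\Psi\ge0$ and $k\rho e^{-\Psi}\le\lambda$. Then $\Psi$ is a supersolution for all our $t$ and $\e$. Hence \eqref{e-obstacle} has a unique smooth solution $W(\cdot,t)$, and
$$
0\le W\le\Psi,\qquad W(\cdot,-\theta)=0 .
$$

Put $\beta=\rho e^{-W/\e}$, so that $0\le\beta\le\rho$. The linearized operator $L=-\Delta+k\beta/\e$ has a quasi-positive potential. It is therefore invertible and satisfies the maximum principle. By the implicit function theorem $W$ is smooth in $(x,t)$. Let $u=\p_tW$. Differentiating \eqref{e-obstacle} twice in $t$ gives
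$$
Lu=k,\qquad L(\p_tu)=k\beta u^2/\e^2 .
$$
So $u>0$ and $\p_tu\ge0$. In particular $(t_1-1)u\le\Psi$ for $t\le1$. Also $u\beta=-\e\,\p_t\beta$. Thus $b=\frac2aku$ is positive and nondecreasing in $t$, and
\begin{equation}\label{e-b}
b\le C\ \text{ on }\Sigma\times[-\theta,1],\qquad\int_{-\theta}^1b\beta\,dt\le C\e .
\end{equation}
Here and in Step 3, $C$ may depend on $h$ but not on $\e$.

\smallskip
{\bf Step 2}: \emph{For suitable $\delta$ and small $\e$, we have $b(\cdot,-\frac12)\le b_\theta$.} There is nothing to prove if $\theta=1$. Otherwise let $\psi\in C^2(\Sigma)$ solve
$$
-\Delta\psi=h_--\frac1{|\Sigma|}\int_\Sigma h_-,\qquad\min\psi=0 .
$$
Then $h-\Delta\psi\ge-\delta/|\Sigma|$. Since $h_-\le2k$, the $W^{2,n}$ estimate gives $\psi\le C_1\|h_-\|_{L^n}\le C_2\delta^{1/n}$, where $C_1$ and $C_2$ depend only on $(\Sigma,\gamma)$. So we can fix $\delta$, depending only on $(\Sigma,\gamma)$ and $\theta$, such that
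$$
h-\Delta\psi\ge-\frac k8,\qquad\frac8ak\psi\le\frac{b_\theta}2 .
$$
When $\e$ is so small that $\rho e^{-1/\sqrt\e}\le\frac18$, the function $\psi+\sqrt\e$ is a supersolution of \eqref{e-obstacle} at $t=-\frac14$. Since $W\ge0$ and $u$ is nondecreasing,
$$
u(\cdot,-\tfrac12)\le4W(\cdot,-\tfrac14)\le4(\psi+\sqrt\e).
$$
This proves the assertion.

\smallskip
{\bf Step 3}: \emph{The path $h_t$.} At each point of $\Sigma$, let $y$ be the solution of \eqref{e-ode}, to which Lemma \ref{l-ode} applies. Let $Y$ solve
$$
\p_tY=1+b\big(1-(Y+\beta)^2\big),\qquad Y(\cdot,-\theta)=-\theta .
$$
As long as $|Y|\le5$, we have $|\p_t(Y-y)|\le C|Y-y|+Cb\beta$. By \eqref{e-b} and Gronwall's inequality, for small $\e$ the function $Y$ exists and is smooth on $\Sigma\times[-\theta,1]$, and $|Y-y|\le C\e$. In particular $Y(\cdot,1)\ge1-C\e$. Define
\begin{equation}\label{e-ht}
h_t=k(Y+\beta)=h-\Delta W+k(Y-t),
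\end{equation}
where the second equality is \eqref{e-obstacle}. Then $h_{-\theta}=h$ and
$$
\p_th_t=-\Delta u+kb\big(1-(Y+\beta)^2\big)=-\Delta u+\frac2au(k^2-h_t^2).
$$
By Lemma \ref{l-collar} we may replace $h$ by $h_1$ on $\Sigma$. The first expression in \eqref{e-ht} gives $h_1\ge k(1-C\e)$. The second gives $\int_\Sigma h_1\ge\int_\Sigma h-C\e$. It remains to take $\e$ small.
\end{proof}

From now on, $\delta$ in Theorems \ref{t-four} and \ref{t-high} is the constant of Lemma \ref{l-sweep}. We may assume that $\theta\ge1$, and in Theorem \ref{t-four} we take $\theta=\max\{c/2,1\}$.

\begin{prop}\label{p-strict}
Let $(\gamma,h)$ be an admissible pair which satisfies the boundary hypotheses of Theorem \ref{t-main}, \ref{t-four} or \ref{t-high}, with $h$ in place of $H$. Then $\int_\Sigma h<\int_\Sigma H_0$.
\end{prop}

\begin{proof}
By Lemma \ref{l-other} we may assume that $h\ge0$ off $\Sigma$. Adding a small positive constant to $h$ preserves admissibility and all the hypotheses. So it suffices to prove $\int_\Sigma h\le\int_\Sigma H_0$, and in doing so we may assume that the pointwise lower bound for $h$ on $\Sigma$ is strict.

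Suppose first that $\Sigma$ is isometric to a strictly convex hypersurface. For $n=3$ and $K>0$ this is so by the solution of the Weyl problem \cite{Nirenberg}. The Gauss equation and the Cauchy-Schwarz inequality give $H_0\ge k$. If $\int_\Sigma h>\int_\Sigma H_0$, then Lemma \ref{l-sweep} applies. It yields an admissible pair $(\gamma,h')$ with $h'\ge0$ on $\p\Omega$, $h'>0$ on $\Sigma$, and $\int_\Sigma h'>\int_\Sigma H_0$. This contradicts Lemma \ref{l-ST}.

In the remaining case $n=3$, $K$ is quasi-positive, and $h>-2\sqrt K$ on $\Sigma$. Solve $\Delta\varphi=K-4\pi/|\Sigma|$ on $\Sigma$, put $\varphi=0$ on the other components, and let $\gamma_j=e^{2\varphi/j}\gamma$. On $\Sigma$ its curvature is
$$
K_j=e^{-2\varphi/j}\Big(\big(1-\tfrac1j\big)K+\frac{4\pi}{j|\Sigma|}\Big)>0 .
$$
For large $j$ the pair $(\gamma_j,h)$ is admissible and $h>-2\sqrt{K_j}$ on $\Sigma$. Apply the first case to $(\gamma_j,h)$ and let $j\to\infty$, using \eqref{e-cont}.
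\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{t-main}, \ref{t-four} and \ref{t-high}]
Suppose that $\int_\Sigma H>\int_\Sigma H_0$. Then $H>0$ somewhere on $\Sigma$. Decreasing $H$ slightly near such a point, we obtain $h\le H$ with $h\not\equiv H$, $h_-=H_-$ and $\int_\Sigma h>\int_\Sigma H_0$. The pair $(\gamma,h)$ is admissible by Remark \ref{r-adm}(1). It satisfies the boundary hypotheses, since these involve only $\gamma$ and $h_-$. This contradicts Proposition \ref{p-strict}.
\end{proof}

\section{Rigidity}\label{s-rig}

The cases of equality are governed by the strict inequality in Proposition \ref{p-strict}.

\begin{lem}\label{l-Ricci}
Under the hypotheses of Theorem \ref{t-main}, \ref{t-four} or \ref{t-high}, suppose that $\int_\Sigma H=\int_\Sigma H_0$. Then $g$ is Ricci flat, and $H\le0$ on $\p\Omega\setminus\Sigma$.
\end{lem}

\begin{proof}
By Proposition \ref{p-strict}, no pair $(\gamma,h)$ with $h=H$ on $\Sigma$ and $h_-=H_-$ on $\p\Omega$ is admissible. By Remark \ref{r-adm}(1), it follows that $R_g\equiv0$ and that $H\le0$ off $\Sigma$.

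Let $\zeta\ge0$ be smooth with compact support in the interior of $\Omega$, and let $g_\tau=g-\tau\zeta\Ric_g$. This metric has the same boundary data $(\gamma,H)$. The first eigenvalue $\mu(\tau)$ of $Q_{g_\tau,H}$ is the first Neumann eigenvalue of $-a\Delta_{g_\tau}+R_{g_\tau}$. It is simple, and $\mu(0)=0$ with constant eigenfunction. The divergence terms in the variation of the scalar curvature integrate to zero, so
$$
\mu'(0)=\frac1{|\Omega|}\int_\Omega\p_\tau R_{g_\tau}\big|_{\tau=0}=\frac1{|\Omega|}\int_\Omega\zeta\,|\Ric_g|^2 .
$$
Since $(\gamma,H)$ is not admissible, $\mu(\tau)\le0$ for all small $\tau$. Hence $\mu'(0)=0$. As $\zeta$ was arbitrary, $\Ric_g=0$.
\end{proof}

\begin{proof}[Proof of rigidity in Theorems \ref{t-main} and \ref{t-four}]
The domains described in (ii) have $H=H_0$ on $\Sigma$, so their mass is zero. Conversely, suppose that $\mBY(\Sigma;\Omega,g)=0$. By Lemma \ref{l-Ricci}, $g$ is flat.

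We use two consequences of flatness. First, the second fundamental form $A$ of $\p\Omega$ satisfies the Euclidean Gauss and Codazzi equations. So each spherical component has an isometric immersion into $\R^3$ with second fundamental form $A$. Second, in Gaussian coordinates a flat metric is determined by $\gamma$ and $A$. So flat manifolds glued along boundaries with matching $\gamma$ and $A$ form a smooth flat manifold.

Since $K\ge0$ on $\Sigma$, the theorem of Chern and Lashof \cite{CL} shows that the immersion of $\Sigma$ is an embedding onto the boundary of a convex body $D$. Since $\int_\Sigma H>0$, the outward normals of $\Omega$ and $D$ correspond. We attach the exterior of $D$ to $\Omega$ along $\Sigma$.

Let $S$ be another component, so that $H\le0$ on $S$. By (b), either $S$ is minimal, or $S$ is a sphere with $\int_SH^2\le16\pi$. By Willmore's inequality \cite{Willmore}, a closed immersed surface in $\R^3$ has $\int H^2\ge16\pi$, with equality only for round spheres. So in the second case $S$ is round, of some radius $r$, and $A=-\gamma/r$. We attach a Euclidean ball of radius $r$ along each such $S$.

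The result is a connected, complete, flat manifold $M$ with a Euclidean end, whose boundary is compact and minimal. Suppose that $\p M\ne\emptyset$, and let $\pm\kappa$ be its principal curvatures. Up to the cut locus, the normal exponential map of $\p M$ has Jacobian $1-\kappa^2r^2\le1$ at distance $r$. Hence the $r$-neighborhood of $\p M$ has volume at most $r|\p M|$. This contradicts the cubic volume growth of the end. So $\p M=\emptyset$, and $M$ is isometric to $\R^3$ by the equality case of the Bishop-Gromov inequality. Removing the attached pieces, we see that $\Omega$ has the stated form.
\end{proof}

\begin{proof}[Proof of rigidity in Theorem \ref{t-high}]
By Lemma \ref{l-Ricci} and the Gauss equation, $H^2-|A|^2=R_\gamma>0$ on $\Sigma$. So $H$ has no zero, and $H>0$ because $\int_\Sigma H>0$. For $H>0$, equality forces $\Omega$ to be a Euclidean domain by \cite[Theorem 4.1]{ST02}; see \cite{EMW} for the nonspin case $n\le7$.
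\end{proof}

\section{Sharpness}\label{s-sharp}

For a symmetric bilinear form $B$ on $\R^2$, let $T(B)=(\operatorname{tr}B)I-B$. Note that $\langle T(B),B'\rangle=\langle T(B'),B\rangle$. The next lemma computes the effect of a small dent.

\begin{lem}\label{l-dent}
Let $\Omega\subset\R^3$ be a smooth bounded domain with boundary $(\Sigma,\gamma)$ and mean curvature $H_0$. Take normal coordinates $x$ on $\Sigma$ centered at a point $x_0$, and let $A_0$ be the second fundamental form at $x_0$. For $w\in C_c^\infty(\R^2)$ put
$$
\mathcal E(w)=\int_{\R^2}\big(2\,T(A_0)(\nabla w,\nabla w)+|\nabla w|^2\Delta w\big)\,dx .
$$
Then for small $\e>0$ there is a scalar flat metric on $\Omega$ which induces $\gamma$ and whose mean curvature satisfies
$$
H=H_0+(\Delta w)(x/\e)+O(\e^{1/2}),\qquad
\int_\Sigma(H_0-H)=\frac{\e^4}4\,\mathcal E(w)+O(\e^{9/2}).
$$
The first estimate is uniform on $\Sigma$, with $(\Delta w)(x/\e)$ extended by zero.
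\end{lem}

\begin{proof}
{\bf Step 1}: \emph{The dent.} Let $X$, $\nu$ and $A$ be the position vector, the outward normal and the second fundamental form of $\Sigma$. Put $f=\e^2w(x/\e)$ and $B=\nabla^2w$. For $0\le\tau\le1$ let $\Sigma_\tau$ be the image of $X_\tau=X-\tau f\nu$. On the support of $f$, the metric of $\Sigma_\tau$ is $I+O(\e^2)$, its second fundamental form is $A_0+\tau B(x/\e)+O(\e)$, and its normal speed is $-f(1+O(\e^2))$. The derivative of the total mean curvature is the integral of the normal speed times $H^2-|A|^2$. Integrating in $\tau$, we get
\begin{equation}\label{e-dent1}
\int_{\Sigma_1}H-\int_\Sigma H_0=-\e^4\int_{\R^2}w\Big(\langle T(A_0+B),A_0\rangle+\frac13\langle T(B),B\rangle\Big)+O(\e^5).
\end{equation}

{\bf Step 2}: \emph{Restoring the boundary metric.} Let $g_E$ be the Euclidean metric and let $\Omega_1$ be the domain bounded by $\Sigma_1$. Put
$$
q=\gamma-X_1^*g_E=2fA-df\otimes df-f^2A^2 .
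$$
Let $P$ be the nearest point projection onto $\Sigma$, let $d$ be the signed distance to $\Sigma$, and let $\chi\in C_c^\infty(\R)$ be $1$ near $0$. Define $\hat q=\chi(d/\e)P^*q$ and $g'=g_E+\hat q$ on $\Omega_1$. Then $X_1^*g'=\gamma$. The tensor $\hat q$ is supported in a ball of radius $C\e$, and $|\p^j\hat q|\le C\e^{2-j}$ for $j\le2$. So $R_{g'}$ is uniformly bounded and supported in that ball, and $H_{g'}=H_{g_E}+O(\e)$ on $\Sigma_1$.

Consider $\mathcal S(g)=\int_{\Sigma_1}H_g+\frac12\int_{\Omega_1}R_g$. Its first variation at the flat metric $g_E$ in the direction $\hat q$ is $\frac12\int_{\Sigma_1}\langle H_1\gamma_1-A_1,\hat q\rangle$, where $\gamma_1$, $A_1$, $H_1$ are the Euclidean data of $\Sigma_1$. Along $g_E+\tau\hat q$, the second $\tau$-derivative of the interior integrand is $O(|\hat q||\p^2\hat q|+|\p\hat q|^2)=O(\e^2)$, on a set of volume $O(\e^3)$. Since $A_1$ is bounded, that of the boundary integrand is $O(|\hat q||\p\hat q|+|\hat q|^2)=O(\e^3)$, on a set of area $O(\e^2)$. Therefore
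\begin{equation}\label{e-dent2}
\mathcal S(g')-\mathcal S(g_E)=\frac{\e^4}2\int_{\R^2}\langle T(A_0+B),\,2wA_0-dw\otimes dw\rangle+O(\e^5).
\end{equation}
Since $T(B)$ is divergence free, integration by parts gives
$$
-\int_{\R^2}w\langle T(B),B\rangle=\int_{\R^2}T(B)(\nabla w,\nabla w)=\frac32\int_{\R^2}|\nabla w|^2\Delta w .
$$
Adding \eqref{e-dent1} and \eqref{e-dent2}, we obtain
\begin{equation}\label{e-dent3}
\mathcal S(g')=\int_\Sigma H_0-\frac{\e^4}4\,\mathcal E(w)+O(\e^5).
\end{equation}

{\bf Step 3}: \emph{Restoring the scalar curvature.} The boundaries $\Sigma_1$ are bounded in $C^2$, and the metrics $g'$ in $C^1$, uniformly in $\e$. So for fixed $p\in[2,\infty)$ the inverse $G$ of $8\Delta_{g'}$ with zero boundary values is bounded from $L^p$ to $W^{2,p}$, uniformly in $\e$. Also $\|R_{g'}\|_{L^p}\le C\e^{3/p}$. Taking $p=2$, we see that $v\mapsto G(R_{g'}v)$ has norm $O(\e^{3/2})$ on $C^0$. Hence there is a smooth solution of
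$$
8\Delta_{g'}v=R_{g'}v\ \text{ in }\Omega_1,\qquad v=1\ \text{ on }\Sigma_1,
$$
with $|v-1|\le C\e^{3/2}$. Taking $p=6$ gives $|\nabla v|\le C\e^{1/2}$.

The metric $v^4g'$ is scalar flat and has the same boundary metric as $g'$. Its mean curvature is $H=H_{g'}+4\p_\nu v$, which gives the pointwise estimate. Moreover,
$$
\int_{\Sigma_1}H=\int_{\Sigma_1}H_{g'}+\frac12\int_{\Omega_1}R_{g'}v=\mathcal S(g')+O(\e^{9/2}).
$$
Together with \eqref{e-dent3} this gives the integral estimate. Finally, pull the metric back by a diffeomorphism $\Omega\to\Omega_1$ extending $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
(i) For $s>0$, take the Schwarzschild metric of negative mass
$$
g=(1+s/r)^{-1}dr^2+r^2g_{S^2},\qquad1\le r\le2 .
$$
On $\Sigma=\{r=2\}$ we have $H=\sqrt{1+s/2}>1=H_0$, so the Brown-York mass is negative. On $\{r=1\}$ we have $K=1$ and $H=-2\sqrt{1+s}$, which is at least $-c$ for small $s$. This example also shows that $16\pi$ in Theorem \ref{t-main}(b) cannot be increased.

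\smallskip
(ii) Embed $(\Sigma,\gamma)$ in $\R^3$ as a smooth strictly convex surface. A sphere carries no line field, so there is an umbilic point $x_0$. There $A_0=\kappa I$ with $\kappa=\sqrt{K(x_0)}$. Choose $s$ with $3<s<1+c/2$. Let $\chi\ge0$ be a smooth nonincreasing function on $[0,\infty)$ with compact support, equal to $1$ on $[0,1]$. Let $w\in C_c^\infty(\R^2)$ be the radial function with $w'(r)=-s\kappa r\chi(r)$. Then
$$
\Delta w=-2s\kappa\chi-s\kappa r\chi'\ge-2s\kappa,
$$
and an integration by parts gives
$$
\mathcal E(w)=4\pi\int_0^\infty\Big(\kappa r+\frac{w'}3\Big)(w')^2\,dr=4\pi s^2\kappa^3\int_0^\infty\Big(1-\frac{s\chi}3\Big)\chi^2r^3\,dr .
$$
Since $s>3$, this is negative if the support of $\chi$ is close enough to $[0,1]$. Fix such a $\chi$ and apply Lemma \ref{l-dent}. For small $\e$ the mass is negative. Outside a disc of radius $C\e$ about $x_0$ we have $H>0$. Inside it,
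$$
H\ge-2(s-1)\kappa-C\e^{1/2}\ge-c\sqrt K .
$$
Finally, $\int_\Sigma H_-=O(\e^2)$.

\smallskip
(iii) Let $K(x_0)=0$. Choose the coordinates so that $A_0=\operatorname{diag}(\kappa,0)$, where $\kappa=H_0(x_0)\ge0$, and let subscripts denote partial derivatives. For $w\in C_c^\infty(\R^2)$ we have $\int w_{11}w_1^2=\int w_{22}w_2^2=0$ and
$\int w_{11}w_2^2=-2\int w_1w_2w_{12}=\int w_{22}w_1^2$. Hence
$$
\mathcal E(w)=2\int_{\R^2}(\kappa+w_{11})\,w_2^2 .
$$
Multiplying any nonzero $\phi\in C_c^\infty(\R^2)$ by a positive constant, we can arrange that $\min(\kappa+\phi_{11})=-\eta/4$. Choose a nonzero $\zeta\in C_c^\infty(\{\kappa+\phi_{11}<-\eta/8\})$ with $|\zeta_{11}|\le\eta/16$, and put $F=\phi+\zeta\sin(jx_2)$. Then $\kappa+F_{11}\ge-5\eta/16$ everywhere, and $\kappa+F_{11}\le-\eta/16$ on the support of $\zeta$. Off this support $F=\phi$, while the integral of $F_2^2$ over it tends to infinity with $j$. So we can fix $j$ with $\mathcal E(F)<0$.

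Now let $w(x_1,x_2)=F(x_1,\lambda x_2)$ with $\lambda>0$. Then $\mathcal E(w)=\lambda\mathcal E(F)<0$, and $\kappa+\Delta w\ge-\eta/2$ if $\lambda$ is small. Since $H_0\ge0$ on $\Sigma$ and $H_0=\kappa+O(\e)$ on the dent, Lemma \ref{l-dent} gives, for small $\e$, a scalar flat metric with $H\ge-\eta$ and negative mass.
\end{proof}

\begin{rem}
Lemma \ref{l-dent} also shows that a convex reference surface cannot be replaced by a mean convex one. Suppose that $H_0>0$ on $\Sigma\subset\R^3$ and $K(x_0)<0$. Then $T(A_0)$ has a negative eigenvalue, so $\int T(A_0)(\nabla w,\nabla w)<0$ for some $w$. Applying the lemma to a small multiple of $w$, we obtain a scalar flat metric inducing $\gamma$ with $H>0$ and $\int_\Sigma H>\int_\Sigma H_0$.
\end{rem}

\end{document}
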